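\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title[Peak temperatures in solid combustion]
{Unbounded temperatures in the high activation energy limit of solid combustion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K57, 35B45, 35B25, 80A25}
\keywords{solid combustion, Arrhenius kinetics, high activation energy,
superadiabatic temperature}

\begin{document}

\begin{abstract}
We determine, up to a logarithm, how hot a burning solid with Arrhenius
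kinetics can become as the activation energy $N$ tends to infinity. In every
dimension there are fixed continuous initial data for which the temperature
reaches $c\sqrt N/\log N$, and for bounded data it never exceeds $C\sqrt N$.
This gives a negative answer to the question of Monneau and Weiss
\cite{MW07} on uniform boundedness in the high activation energy limit.
Averages over exponentially short time intervals do remain bounded.
\end{abstract}

\maketitle

\section{Introduction and main result}

This paper concerns the solid combustion system
\begin{equation}\label{eq:system}
 \begin{split}
 T_t&=\Delta T+q,\\
 Y_t&=-q,\qquad q=Yg_N(T),
 \end{split}
 \qquad (t,x)\in(0,\infty)\times\Omega,
\end{equation}
where $\Omega\subset\R^d$, $d\ge1$, is a bounded smooth domain and $T$
satisfies the homogeneous Neumann condition. Here $T$ is the absolute
temperature, $Y$ is the concentration of an immobile fuel, and
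\begin{equation}\label{eq:rate}
 g_N(s)=N\exp\!\left(N\Bigl(1-\frac1s\Bigr)\right)\quad(s>0),
 \qquad g_N(s)=0\quad(s\le0),
\end{equation}
is the Arrhenius rate with activation energy $N$, in the scaling of
Matkowsky and Sivashinsky \cite{MS78}. The initial values satisfy
\begin{equation}\label{eq:data}
 0\le T_0,Y_0\le K,\qquad K\ge1.
\end{equation}
We write $T_N$ for $T$ when the dependence on $N$ matters.

If there were no conduction, or if fuel and heat diffused at the same rate,
then $T+Y$ would stay below $2K$. In \eqref{eq:system}, however, fuel can be
preheated by its neighbors before it burns. Let $S(t)$ be the Neumann heat
semigroup. Then
\begin{equation}\label{eq:potential}
 T(t)=S(t)T_0+H(t),\qquad H(t):=\int_0^tS(t-s)q(s)\,ds,
\end{equation}
and the source obeys
\begin{equation}\label{eq:budget}
 \int_0^\infty q(t,x)\,dt\le K,\qquad 0\le q\le KNe^N.
\end{equation}
By the first bound, each dyadic range of the elapsed time $t-s\le1$
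contributes at most $CK$ to $H$. By the second, only $O(N)$ such ranges
matter. This gives $T\le CKN$. The issue is whether an actual solution can
collect heat from an unbounded number of scales.

For a fixed rate $g$ and a fuel with diffusivity $0<\nu<1$, temperature
bounds have been studied extensively. Collet and Xin \cite{CX96} treated
polynomial rates, and Herrero, Lacey, and Vel\'azquez \cite{HLV98} proved
global existence for exponential ones. Bounds uniform in time are due to La,
Roquejoffre, and Ryzhik \cite{LRR24} and Leontev and Ryzhik \cite{LR26} for
subexponential rates, and to Wang \cite{W26} for
$g(s)\le C\exp(Zs^\rho)$ with $\rho<1/(1-\nu)$. See \cite{BD26} for bounded
convex domains and \cite{BP26} for blow-up with superexponential rates. These
results do not address immobile fuel or the dependence on the activation
energy. Each $g_N$ is bounded, so no individual solution of
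\eqref{eq:system} blows up.

The high activation energy limit for immobile fuel was studied for traveling
waves by Logak and Loubeau \cite{LL96}, and for the evolution problem by
Monneau and Weiss \cite{MW07,MW09}. In the time-increasing case, the limit is
a supercooled Stefan problem whose coefficients depend on the initial fuel
distribution. In \cite[Section~6]{MW07}, Monneau and Weiss ask whether the
temperatures are bounded in $L^\infty$, uniformly in the activation energy,
whenever the initial data are uniformly bounded. (In their notation,
$\varepsilon=1/N$ and $u_\varepsilon=T-1$.) They remark that this ``seems
obvious,'' but that it is not clear how to exclude concentration near the
interface.

We show that the answer is negative, and we find the exponent of growth.

\begin{theorem}[Peak temperature at high activation energy]\label{thm:main}
Let $d\ge1$ and let $\Omega\subset\R^d$ be a bounded smooth domain.
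\begin{enumerate}
\item[(i)] For every $\eta>0$ there are nonnegative functions
$T_0\in C^\infty(\overline\Omega)$ and $Y_0\in C_c(\Omega)$, independent of
$N$, with $\|T_0-1\|_{L^\infty}+\|Y_0\|_{L^\infty}\le\eta$, such that
\begin{equation}\label{eq:lower}
 \sup_{(0,1)\times\Omega}T_N\ge\frac{\sqrt N}{17\log N}
\end{equation}
for all sufficiently large $N$. The same holds with $Y_0$ replaced by
suitable functions $Y_{0,N}\in C_c^\infty(\Omega)$ that satisfy
$0\le Y_{0,N}\le Y_0$ and converge uniformly to $Y_0$.
\item[(ii)] There is $C=C(\Omega)$ such that, for all $N\ge4$ and all data
satisfying \eqref{eq:data},
\begin{equation}\label{eq:upper}
 \sup_{(0,\infty)\times\Omega}T_N\le CK\sqrt N.
\end{equation}
Moreover, for every $x\in\Omega$ and every bounded interval
$I\subset(0,\infty)$ with $|I|\ge2e^{-N/2}$,
\begin{equation}\label{eq:averages}
 \frac1{|I|}\int_IT_N(t,x)\,dt\le CK.
\end{equation}
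\end{enumerate}
\end{theorem}

Thus the largest temperature that can be reached from bounded data is
$N^{1/2+o(1)}$. The peak in (i) forms at an interior point and at a time
bounded away from zero. By \eqref{eq:averages}, every distributional limit of
$T_N$ as $N\to\infty$ is nevertheless a function bounded by $CK$. We do not
determine the exact logarithmic factor. The fuel in our example is
heterogeneous and vanishes on part of the domain, and we make no lower-bound
claim for spatially constant fuel.

The exponent $1/2$ comes from the logarithmic derivative
\[
 \frac{g_N'(s)}{g_N(s)}=\frac N{s^2}.
\]
For $s\ll\sqrt N$, a small change in temperature changes the burning time by
a large factor. The rate then acts as a sharp ignition threshold whose
position depends on the time available. On the time scale $4^{-k}$, the
threshold lies near
\begin{equation}\label{eq:theta}
 \theta_k:=\frac N{N-k\log4},\qquad g_N(\theta_k)=4^kN.
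\end{equation}
For $s\gg\sqrt N$ the threshold is no longer sharp, and fuel is used up
before it can be preheated to the level $s$.

To prove (i), we place grains of fuel of size comparable to $2^{-k}$ at the
points $2^{1-k}e_1$. Each grain ignites the next one across a gap. Let $U_k$
be the amount by which the ambient temperature falls short of $\theta_{k+1}$
when grain $k$ ignites. The Gaussian tail of its heat pulse supplies this
amount to grain $k+1$, while the origin, which is twice as far away, receives
only a higher power of $U_k$. This leads to the recursion
\begin{equation}\label{eq:introrecursion}
 U_{k+1}=U_k+(\theta_{k+2}-\theta_{k+1})-I_k,
 \qquad U_k^5\le I_k\le U_k^2.
\end{equation}
The lower bound on $I_k$ keeps the deficit small enough for the next grain to
ignite. The upper bound keeps it large enough for the later grains to stay
unburnt. The ambient temperature therefore follows $\theta_k$, with no tuning
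of the data to $N$. Ignition of one particle by another is familiar from
models of discrete combustion \cite{MHGB17}, and geometrically graded media
were used by Zababakhin \cite{Z66} to amplify shock waves.

To prove (ii), we split $H$ according to the age of the source. The old part
varies slowly in time, and the recent part has bounded time average. Hence a
large average over a window of length $\tau$ forces a high temperature
throughout the preceding window, which exhausts the fuel. This alternative
between low temperature and fuel loss is a pointwise form of the hot--cold
argument of \cite{LR26}. As with the cone decomposition of \cite{W26}, the
splitting parameter is chosen as a function of the temperature level.

Section~2 contains the estimates for time averages. Section~3 analyzes the
pulse of one grain and constructs the cascade. Theorem~\ref{thm:main} is
deduced in Section~4.

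We end the introduction with the linear estimates and the solvability
statement used below. The kernel $\Gamma(t,x,y)\ge0$ of $S(t)$ satisfies
\begin{equation}\label{eq:gaussian}
 |\partial_t^j\Gamma(t,x,y)|
 \le Ct^{-d/2-j}\exp\!\left(-\frac{|x-y|^2}{Ct}\right),
 \qquad j=0,1,\quad0<t\le3,
\end{equation}
with $C=C(\Omega)$; see \cite[Theorem~3.2.9]{D89} and
\cite[Chapter~6]{O05}. By the semigroup property, $\Gamma$ and
$\partial_t\Gamma$ are bounded for $t\ge1$. Since $\Omega$ is bounded, it
follows that
\begin{equation}\label{eq:supkernel}
 \sup_{t\ge\tau}|\partial_t^j\Gamma(t,x,y)|
 \le C(\sqrt\tau+|x-y|)^{-d-2j},
 \qquad j=0,1,\quad0<\tau\le1.
\end{equation}

\begin{lemma}[Global solvability]\label{lem:solvability}
Under \eqref{eq:data}, the system \eqref{eq:system} has a unique mild solution
that is bounded on finite time intervals. It satisfies \eqref{eq:potential},
\eqref{eq:budget}, and
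\begin{equation}\label{eq:fuel}
 Y(t,x)=Y_0(x)\exp\!\left(-\int_0^tg_N(T(s,x))\,ds\right),
 \qquad 0\le H\le T\le K+H.
\end{equation}
The temperature is continuous on $(0,\infty)\times\overline\Omega$, and up to
$t=0$ if $T_0\in C(\overline\Omega)$.
\end{lemma}

\begin{proof}
Solving the second equation gives the formula for $Y$, which turns
\eqref{eq:potential} into a fixed point problem for $T$. The function $g_N$ is
bounded and Lipschitz. Hence, for each $t_1>0$, the fixed point map is a
contraction on $L^\infty((0,t_1)\times\Omega)$ with the norm weighted by
$e^{-\Lambda t}$, provided $\Lambda$ is large. The inequalities follow from
$q=-Y_t\ge0$, $g_N\le Ne^N$, and the positivity of $S(t)$. The heat potential
of a bounded source is continuous.
\end{proof}

\section{Time averages of the heat potential}

In this section, constants depend only on $\Omega$. Extend $q$ and $H$ by zero
to $t<0$. For $0<\tau\le1$, put
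\[
 H_\tau(t,x)=\frac1\tau\int_{t-\tau}^tH(s,x)\,ds,
 \qquad
 q_\tau(t,x)=\frac1\tau\int_{t-\tau}^tq(s,x)\,ds.
\]
Then $H_\tau$ is the heat potential of $q_\tau$, and
$\int q_\tau(t,x)\,dt\le K$.

\begin{lemma}[Comparison with the time average]\label{lem:split}
There is $C_1$ such that, for all $(t,x)$ and $0<\tau\le1$,
\begin{equation}\label{eq:splitlower}
 H(s,x)\ge H_\tau(t,x)-C_1K,\qquad t-2\tau\le s\le t.
\end{equation}
If in addition $\tau Ne^N\ge1$, then
\begin{equation}\label{eq:splitupper}
 H(t,x)\le H_\tau(t,x)+C_1K\bigl(1+\log(\tau Ne^N)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $(t,x)$. For $s\in[t-2\tau,t]$, write $H(s,x)=P(s)+R(s)$, where
\[
 P(s)=\int_{-\infty}^{t-3\tau}[S(s-\sigma)q(\sigma)](x)\,d\sigma,
 \qquad
 R(s)=\int_{t-3\tau}^s[S(s-\sigma)q(\sigma)](x)\,d\sigma\ge0.
\]
In $P$ we have $s-\sigma\ge\tau$. By \eqref{eq:budget} and
\eqref{eq:supkernel},
\[
 |P'(s)|\le K\int_\Omega\sup_{\lambda\ge\tau}
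 |\partial_\lambda\Gamma(\lambda,x,y)|\,dy\le\frac{CK}\tau.
\]
Thus $P$ oscillates by at most $CK$ on $[t-2\tau,t]$. In $R$, the substitution
$\lambda=s-\sigma$ and the positivity of $q$ give
\[
 \frac1\tau\int_{t-\tau}^tR(s)\,ds
 \le\frac1\tau\int_0^{3\tau}
 \left[S(\lambda)\int_{t-\tau}^tq(s-\lambda)\,ds\right](x)\,d\lambda\le3K.
\]
Therefore $|P(s)-H_\tau(t,x)|\le CK$ on $[t-2\tau,t]$. Since $R\ge0$, this
proves \eqref{eq:splitlower}.

For \eqref{eq:splitupper} it remains to bound $R(t)$. Set
$\tau'=(Ne^N)^{-1}\le\tau$. Using the second bound in \eqref{eq:budget} for
$\lambda\le\tau'$, and the first bound together with \eqref{eq:gaussian} for
$\tau'\le\lambda\le3\tau$, we obtain
\[
 R(t)\le K+CK\int_{\R^d}
 \frac{e^{-|z|^2/(C\tau)}}{(\sqrt{\tau'}+|z|)^d}\,dz
 \le CK\left(1+\log\frac\tau{\tau'}\right).
 \qedhere
\]
\end{proof}

\begin{proposition}[Bound for the time average]\label{prop:average}
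If $V>0$ and $0<\tau\le1$ satisfy $\tau g_N(V)\ge2N$, then
$H_\tau\le V+CK$ on $(0,\infty)\times\Omega$.
\end{proposition}

\begin{proof}
Let $\mathcal H=\{H_\tau>V+C_1K\}$ and take $(t,x)\in\mathcal H$. By
\eqref{eq:splitlower}, $H(s,x)>V$ for $t-2\tau\le s\le t$. In particular
$t>2\tau$, and $T(s,x)>V$ on this interval. Since $g_N$ is nondecreasing,
\eqref{eq:fuel} gives $Y(s,x)\le Ke^{-2N}$ for $s\ge t-\tau$. Hence
\[
 q_\tau\le KNe^{-N}\le K\qquad\text{on }\mathcal H.
\]
Write $H_\tau=w_1+w_2$, where $w_1$ and $w_2$ are the heat potentials of
$q_\tau\one_{\mathcal H}$ and $q_\tau\one_{\mathcal H^c}$. Elapsed times below
one contribute at most $K$ to $w_1$. Longer times contribute at most $CK$,
because $\Gamma$ is then bounded and $\iint q_\tau\le K|\Omega|$. Thus
$w_1\le CK$.

Since $w_2\le H_\tau$, the source of $w_2$ vanishes on $\{w_2>V+C_1K\}$.
Testing its equation with $(w_2-V-C_1K)_+$ shows that the $L^2(\Omega)$ norm
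of this function is nonincreasing. It vanishes at $t=0$, so
$w_2\le V+C_1K$.
\end{proof}

\section{Heat pulses and the ignition cascade}

After a translation and a parabolic dilation by a fixed factor
$\ell\in(0,1]$, we may assume that $B_{11}\subset\Omega$, at the cost of
replacing the rate by
\[
 g=\ell^2g_N.
\]
We work in these variables throughout the section. Let
\[
 G(t,x)=\one_{\{t>0\}}(4\pi t)^{-d/2}e^{-|x|^2/(4t)},
\]
and let $*$ denote spacetime convolution. The first lemma shows that the
boundary has very little effect at short times.

\begin{lemma}[Effect of the boundary]\label{lem:boundary}
For $y\in B_3$, the function $h(t,x)=\Gamma(t,x,y)-G(t,x-y)$ satisfies
\[
 |h|+|\nabla h|+|h_t|\le C(\Omega)e^{-4/t}
 \qquad\text{on }(0,1]\times B_3.
\]
\end{lemma}

\begin{proof}
Both kernels have the source $\delta_{(0,y)}$. Hence $h$, extended by zero to
$t\le0$, is caloric in $\R\times B_{11}$. By \eqref{eq:gaussian}, it is bounded
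on $(0,1]\times\partial B_{10}$, uniformly in $y$. The caloric function
$\int_{|z|>10}G(t,x-z)\,dz$ is at least $1/2$ on $\partial B_{10}$ and at most
$2^{d/2}e^{-36/(8t)}$ on $B_4$. The maximum principle gives $|h|\le Ce^{-4/t}$
on $(0,1]\times B_4$. Interior estimates on $(t-1,t]\times B_4$ complete the
proof.
\end{proof}

Set $\gamma=10^{-2}$, $\omega=10^{-6}$, and $r_k=2^{-k}$. Define the grains
and the central balls by
\[
 D_k=\overline B(2r_ke_1,\omega r_k),
 \qquad A_k=\overline B(0,(1+\omega)r_k),\qquad k\ge0.
\]
The grains are disjoint subsets of $B_3$, and $D_i\subset A_k$ for $i>k$. Fix
a smooth function $\phi\not\equiv0$ supported in $D_0$, with $0\le\phi\le1$.

\begin{lemma}[The pulse of one grain]\label{lem:pulse}
There is $L_*=L_*(d,\phi)$ with the following property. Let $L\ge L_*$,
$U=e^{-L}$, and $\tau=1/(4L)$. Let $m$ be a nonnegative measure on
$[0,\infty)\times D_0$ of total mass at most one, such that
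\begin{equation}\label{eq:prompt}
 m\bigl([0,\gamma\tau/2]\times D_0\bigr)\ge\frac1{2L}\int\phi.
\end{equation}
Then $W=G*m$ has the following properties.
\begin{enumerate}
\item[(i)] There is a first time $s$ with $\max_{D_1}W(s,\cdot)=U/2$, and
$|s-\tau|\le\gamma\tau$.
\item[(ii)] $W\ge2U$ on $[s+\gamma\tau/20,\,s+\gamma\tau/10]\times D_1$.
\item[(iii)] $W+|\nabla W|+|W_t|\le U^{3/2}$ on $[0,7\tau/5]\times A_1$.
\item[(iv)] $0\le W_t(t,0)\le U^{5/2}$ for $0\le t\le7\tau/5$, and
$W(s,0)\ge2U^5$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $W$ is smooth near $\R\times A_0$ and vanishes there for
$t\le0$. For $y\in D_0$,
\begin{equation}\label{eq:distances}
 \bigl||x-y|-1\bigr|\le2\omega\quad(x\in D_1),\qquad
 |x-y|\ge\tfrac32-2\omega\quad(x\in A_1),\qquad
 \bigl||y|-2\bigr|\le\omega.
\end{equation}
Let $\frac12\le\rho\le|z|\le4$, $\frac12\le b\le2$, and $0<\sigma\le b\tau$.
For large $L$,
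\begin{equation}\label{eq:tail}
 (G+|\nabla G|+|G_t|)(\sigma,z)
 \le C\sigma^{-d/2-2}e^{-\rho^2/(4\sigma)}
 \le CL^{d/2+2}U^{\rho^2/b},
\end{equation}
since the middle expression increases with $\sigma$ for small $\sigma$. Any
power of $L$ is absorbed by an arbitrarily small power of $U$. As
\[
 \tfrac57\bigl(\tfrac32-2\omega\bigr)^2>1.6,
 \qquad \tfrac57(2-\omega)^2>2.8,
\]
we obtain (iii) and the upper bound for $W_t(t,0)$ in (iv). The sign of
$W_t(t,0)$ follows from $G_t(\sigma,z)\ge0$ for $|z|^2\ge2d\sigma$.

Next, $(1-2\omega)^2/(1-\gamma)>1$, so \eqref{eq:tail} gives $W<U/2$ on
$[0,(1-\gamma)\tau]\times D_1$. At time $(1+\gamma)\tau$, the mass in
\eqref{eq:prompt} has age between $(1+\gamma/2)\tau$ and $(1+\gamma)\tau$.
Thus, for $x\in D_1$,
\[
 W((1+\gamma)\tau,x)\ge\frac cL\,U^{(1+2\omega)^2/(1+\gamma/2)}\ge U,
\]
because the exponent is less than one. This proves (i). At time $s$, the same
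mass has age at least $(1-3\gamma/2)\tau$, so
\[
 W(s,0)\ge\frac cL\,U^{(2+\omega)^2/(1-3\gamma/2)}\ge2U^5.
\]
This completes (iv).

For (ii), choose $x^*\in D_1$ with $W(s,x^*)=U/2$. Let $x\in D_1$, $y\in D_0$,
$0<\sigma\le s$, and $\gamma\tau/20\le h\le\gamma\tau/10$. Put
\[
 \beta=\frac{\sigma+h}\sigma,\qquad \xi=\frac{|x^*-y|^2}{4\sigma}.
\]
Since $D_1$ has diameter $\omega$ and $|x^*-y|\ge1/2$, we have
$|x-y|\le(1+2\omega)|x^*-y|$ and $\xi\ge L\tau/(4\sigma)\ge L/8$. For $L\ge8$
we also have
\[
 1+\frac\gamma{21}\le\beta\le\frac{2\tau}\sigma\le\xi.
\]
In particular, $1-(1+2\omega)^2/\beta\ge10^{-4}$. Consequently,
\[
 \frac{G(\sigma+h,x-y)}{G(\sigma,x^*-y)}
 \ge\beta^{-d/2}\exp\!\left(\xi\Bigl(1-\frac{(1+2\omega)^2}\beta\Bigr)\right)
 \ge\xi^{-d/2}e^{10^{-4}\xi}\ge4
\]
for large $L$. Integration against the restriction of $m$ to times before $s$
gives $W(s+h,x)\ge4W(s,x^*)=2U$.
\end{proof}

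We now define the data. For a large integer $k_0$, put
\[
 \delta_k=\bigl(\log(k+k_0)\bigr)^{-1/5},
 \qquad a_k=\frac1{\log(1/\delta_k)},
 \qquad \phi_k(x)=a_k\phi(2^kx),
\]
so that $\phi_k$ is supported in $D_k$. For $n\in\mathbb N\cup\{\infty\}$, let
\begin{equation}\label{eq:example}
 T_0=1-\frac{\delta_0}2+\phi_0,\qquad Y_0=\sum_{k=1}^n\phi_k.
\end{equation}

\begin{proposition}[The cascade]\label{prop:cascade}
For every sufficiently large $k_0$ there is $N_0$ such that, if $N\ge N_0$ and
$N\le n\le\infty$, the solution with rate $g$ and data \eqref{eq:example}
satisfies
\[
 \sup_{(0,1)\times B_3}T\ge\frac{\sqrt N}{17\log N}.
\]
\end{proposition}

\begin{proof}
We first take $k_0$ large, so that $\delta_0$ is small in terms of $\Omega$
and $\phi$, and then take $N$ large. In particular, $a_k\le1$ and $Y\le1$. No
requirement below depends on the induction index.

\medskip
\noindent\emph{The temperature levels.}
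Let $k_*$ be the largest integer with $N-k_*\log4\ge16\sqrt N\log N$. Then
$k_*\le N$, and the levels \eqref{eq:theta} satisfy
\begin{equation}\label{eq:lastlevel}
 \frac{\sqrt N}{17\log N}\le\theta_{k_*}\le\frac{\sqrt N}{16\log N}.
\end{equation}
For $0\le k<k_*$, set $\mu_k=\theta_{k+1}/\sqrt N$, so that
$N^{-1/2}\le\mu_k\le(16\log N)^{-1}$. By \eqref{eq:rate},
\[
 \frac{g(\theta_{k+1}-\mu_k/4)}{g(\theta_{k+1})}
 \le\exp\!\left(-\frac{N\mu_k}{4\theta_{k+1}^2}\right)
 =\exp\!\left(-\frac1{4\mu_k}\right)\le N^{-4}.
\]
Hence
\begin{equation}\label{eq:switch}
 r_k^2g(\theta_{k+1})=4\ell^2N,
 \qquad r_k^2g(\theta_{k+1}-\mu_k/4)\le4N^{-3}.
\end{equation}
For $k+1<k_*$, let
\[
 \Delta_k:=\theta_{k+2}-\theta_{k+1}
 =\mu_k\mu_{k+1}\log4=\sqrt N(\mu_{k+1}-\mu_k).
\]
Since $1<\log4<2$ and $\mu_{k+1}/\mu_k\to1$ uniformly as $N\to\infty$, we have
\begin{equation}\label{eq:increments}
 \mu_k^2+\mu_{k+1}-\mu_k\le\Delta_k\le2\mu_k^2
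 \le\delta_k^5-(\delta_k-\delta_{k+1}).
\end{equation}
The last inequality uses $\delta_k-\delta_{k+1}\le\delta_k^5/2$ and
$\delta_k^5\ge1/\log(2N)$ for $N\ge k_0$.

\medskip
\noindent\emph{The induction hypothesis.}
Let $m_0$ be the measure $\phi_0\,dx$ on $\{t=0\}$. On $B_3$, write
\[
 T=1-\frac{\delta_0}2+E+G*(m_0+q\,dt\,dx).
\]
The sources lie in $B_3$ and have total mass at most $|B_3|$. Thus
Lemma~\ref{lem:boundary} gives
\begin{equation}\label{eq:E}
 |E|+|\nabla E|+|E_t|\le Ce^{-4/t}\qquad\text{on }(0,1]\times B_3.
\end{equation}
We construct times $0=s_0<s_1<\cdots$. Once $s_0,\dots,s_j$ are chosen, let
$m_j$, for $j\ge1$, be the restriction of $q\,dt\,dx$ to
$[s_j,\infty)\times D_j$. Its mass is at most $\int\phi_j$. Define
\begin{gather*}
 W_j=G*m_j,\qquad F_j=1-\frac{\delta_0}2+E+\sum_{i<j}W_i,
 \qquad U_j=\theta_{j+1}-F_j(s_j,0),\\
 L_j=\log\frac1{U_j},\qquad\tau_j=\frac{r_j^2}{4L_j},
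 \qquad\Sigma_j=D_{j+1}\cup A_{j+1}.
\end{gather*}
The compact set $\Sigma_j\subset A_j$ contains every $D_i$ with $i>j$. We claim
that for each $0\le k<k_*$ the times $s_0,\dots,s_k$ can be chosen so that
\begin{enumerate}
\item[(a)] $\mu_j\le U_j\le\delta_j$ for $j\le k$;
\item[(b)] $m_j([s_j,s_j+\gamma\tau_j/2]\times D_j)\ge\frac12\int\phi_j$ for
$j\le k$;
\item[(c)] $|U_{j+1}-U_j|\le2U_j^2$ and $s_{j+1}-s_j\le(1+\gamma)\tau_j$ for
$j<k$;
\item[(d)] $T\le\theta_{j+1}-\mu_j/4$ on $[s_j,s_{j+1}]\times\Sigma_j$ for
$j<k$.
\end{enumerate}
For $k=0$, (b) is immediate and (c), (d) are empty. Property (a) holds because
$U_0=\theta_1-1+\delta_0/2\to\delta_0/2$ and $\mu_0\to0$ as $N\to\infty$.
Assume now that (a)--(d) hold for some $k<k_*$.

\medskip
\noindent\emph{Step 1: the earlier grains give an almost constant background.}
By (a), (c), and the smallness of $\delta_0$,
\begin{equation}\label{eq:slow}
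 \frac15\le\frac{\tau_{j+1}}{\tau_j}\le\frac4{15},
 \qquad U_j\le2^{(k-j)/3}U_k\qquad(j<k).
\end{equation}
Let $t_k=s_k+(1+2\gamma)\tau_k$. Then $t_k-s_k\le r_k^2$, and
\begin{equation}\label{eq:ages}
 t_k-s_j\le(1+2\gamma)\sum_{i=j}^k\tau_i
 \le(1+2\gamma)\frac{15}{11}\tau_j\le\frac75\tau_j\qquad(j\le k).
\end{equation}
For $j\le k$, the function $W_j(s_j+r_j^2t,r_jx)$ is the potential of a
measure on $[0,\infty)\times D_0$ of mass at most $a_j\int\phi\le1$. By (a),
$a_j\ge1/L_j$, so (b) gives \eqref{eq:prompt} with $L=L_j$. Therefore
Lemma~\ref{lem:pulse} applies to each of these rescaled functions.

For $j<k$ we have $A_k\subset A_{j+1}$. By Lemma~\ref{lem:pulse}(iii) and
\eqref{eq:ages},
\[
 |W_j(t,x)-W_j(s_k,0)|\le3\cdot2^{j-k}U_j^{3/2}
 \qquad\text{on }[s_k,t_k]\times A_k.
\]
Also $t_k\le2\tau_0=1/(2L_0)<1$, so \eqref{eq:E} yields
\begin{equation}\label{eq:Esmall}
 |\nabla E|+|E_t|\le CU_0^8\le U_0^6\qquad\text{on }(0,t_k]\times B_3.
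\end{equation}
Summing with the help of \eqref{eq:slow}, we obtain an absolute constant $C_2$
such that
\begin{equation}\label{eq:background}
 |F_k-(\theta_{k+1}-U_k)|\le C_2U_k^{3/2}
 \qquad\text{on }[s_k,t_k]\times A_k.
\end{equation}

\medskip
\noindent\emph{Step 2: the later grains stay unburnt.}
Let $s_{k+1}$ be the first time at which $\max_{D_{k+1}}W_k=U_k/2$. By
Lemma~\ref{lem:pulse}(i) and (iii),
\begin{equation}\label{eq:nexttime}
 |s_{k+1}-s_k-\tau_k|\le\gamma\tau_k,
 \qquad W_k\le\frac{U_k}2\quad\text{on }[s_k,s_{k+1}]\times\Sigma_k.
\end{equation}
Write
\begin{equation}\label{eq:three}
 T=F_k+W_k+R_k.
\end{equation}
Here $R_k\ge0$ is the convolution of $G$ with the part of $q$ not contained
in $m_1,\dots,m_k$. That source is supported in $\Sigma_j$ during
$[s_j,s_{j+1})$ for $j<k$, and in $\Sigma_k$ after $s_k$.

Suppose that $\max_{\Sigma_k}T(t,\cdot)\ge\theta_{k+1}-\mu_k/4$ for some
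$t\in[s_k,s_{k+1}]$, and take the first such $t$. By (d), the choice of $t$,
and \eqref{eq:switch},
\begin{equation}\label{eq:smoulder}
 \|R_k(t)\|_{L^\infty}
 \le\sum_{j=0}^kr_j^2g(\theta_{j+1}-\mu_j/4)\le4N^{-2}\le U_k^2.
\end{equation}
We used $Y\le1$, $s_{j+1}-s_j\le r_j^2$, $k+1\le N$, and $U_k\ge N^{-1/2}$.
Equations \eqref{eq:background}--\eqref{eq:smoulder} give, on $\Sigma_k$,
\[
 T(t,\cdot)\le\theta_{k+1}-\frac{U_k}2+C_2U_k^{3/2}+U_k^2
 \le\theta_{k+1}-\frac{U_k}3.
\]
Since $U_k\ge\mu_k$, this is a contradiction. Thus (d) holds for $j=k$. The
sum in \eqref{eq:smoulder} then also shows that
\begin{equation}\label{eq:fresh}
 \int_0^{s_{k+1}}g(T(t,x))\,dt\le4N^{-2},\qquad x\in D_{k+1}.
\end{equation}

\medskip
\noindent\emph{Step 3: the next grain burns promptly.}
Let
\[
 J_k=[s_{k+1}+\gamma\tau_k/20,\,s_{k+1}+\gamma\tau_k/10]\subset[s_k,t_k].
\]
By Lemma~\ref{lem:pulse}(ii), \eqref{eq:background}, and $R_k\ge0$,
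\begin{equation}\label{eq:ignition}
 T\ge\theta_{k+1}+U_k-C_2U_k^{3/2}\ge\theta_{k+1}
 \qquad\text{on }J_k\times D_{k+1}.
\end{equation}
If $k+1=k_*$, the proposition follows from \eqref{eq:ignition},
\eqref{eq:lastlevel}, and $t_k<1$. Assume from now on that $k+1<k_*$. Since
$L_k\le\frac12\log N$, \eqref{eq:switch} gives
\[
 \int_{J_k}g(T(t,x))\,dt\ge\frac{\gamma\ell^2N}{20L_k}
 \ge\frac{\gamma\ell^2N}{10\log N}\ge2,\qquad x\in D_{k+1}.
\]
As $k+1\le n$, we have $Y_0=\phi_{k+1}$ on $D_{k+1}$. The formula for the fuel
and \eqref{eq:fresh} now yield
\begin{equation}\label{eq:released}
 m_{k+1}\bigl([s_{k+1},s_{k+1}+\gamma\tau_k/10]\times D_{k+1}\bigr)
 \ge\bigl(e^{-4/N^2}-e^{-2}\bigr)\int\phi_{k+1}\ge\frac12\int\phi_{k+1}.
\end{equation}

\medskip
\noindent\emph{Step 4: the deficit stays in its range.}
Since $W_k(s_k,0)=0$, we have $U_{k+1}=U_k+\Delta_k-I_k$, where
\[
 I_k=F_{k+1}(s_{k+1},0)-F_k(s_k,0)
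 =\int_{s_k}^{s_{k+1}}\partial_t\Bigl(E+\sum_{j\le k}W_j\Bigr)(t,0)\,dt.
\]
By \eqref{eq:Esmall} and \eqref{eq:slow}, the contribution of $E$ is at most
$4^{-k}U_0^6\le U_k^6$ in absolute value. By Lemma~\ref{lem:pulse}(iv) and
\eqref{eq:ages}, the contribution of $W_j$ lies between $0$ and
$4^{j-k}U_j^{5/2}$, and that of $W_k$ is at least $2U_k^5$. Using
\eqref{eq:slow} once more, we find
\[
 U_k^5\le2U_k^5-U_k^6\le I_k\le2U_k^{5/2}+U_k^6\le U_k^2,
\]
which is \eqref{eq:introrecursion}. The functions $u-u^2$ and $u-u^5$ increase
on $[0,1/2]$. Hence (a) and \eqref{eq:increments} give
\[
 \mu_{k+1}\le\mu_k-\mu_k^2+\Delta_k\le U_{k+1}
 \le\delta_k-\delta_k^5+\Delta_k\le\delta_{k+1}.
\]
This is (a) for $j=k+1$. Both $\Delta_k$ and $I_k$ lie in $[0,2U_k^2]$, which
together with \eqref{eq:nexttime} proves (c) for $j=k$. As in \eqref{eq:slow},
it follows that $\tau_k\le5\tau_{k+1}$. Thus \eqref{eq:released} implies (b)
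for $j=k+1$. The induction continues until $k+1=k_*$, where Step~3 gives the
conclusion.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), take the data \eqref{eq:example} with $n=\infty$. The functions
$\phi_k$ have disjoint supports that accumulate only at the origin, and
$a_k\to0$. Hence $Y_0$ is continuous and compactly supported. The temperature
$T_0$ is smooth and positive, and
\[
 \|T_0-1\|_{L^\infty}+\|Y_0\|_{L^\infty}\le\frac{\delta_0}2+2a_0\le\eta
\]
if $k_0$ is large. Undoing the dilation leaves the values of $T$ and $Y$
unchanged and maps the time interval $(0,1)$ to $(0,\ell^2)\subset(0,1)$.
Proposition~\ref{prop:cascade} therefore gives \eqref{eq:lower}. The choice
$n=\lceil N\rceil$ gives the smooth functions $Y_{0,N}$. In the dilated
variables, the peak \eqref{eq:ignition} occurs after the time
$s_1\ge(1-\gamma)\tau_0$, which is bounded below independently of $N$.

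For (ii), first apply Proposition~\ref{prop:average} with
\[
 V=\sqrt N,\qquad\tau=2e^{\sqrt N-N}.
\]
For $N\ge4$ we have $\tau\le1$ and $\tau g_N(V)=2N$, so
$H_\tau\le\sqrt N+CK$. Since $\tau Ne^N=2Ne^{\sqrt N}$, equations
\eqref{eq:fuel} and \eqref{eq:splitupper} give
\[
 T\le\sqrt N+CK\bigl(1+\log(2N)+\sqrt N\bigr)\le CK\sqrt N.
\]
This is \eqref{eq:upper}.

Finally, apply Proposition~\ref{prop:average} with $V=2$ and
$\tau=2e^{-N/2}\le1$. Again $\tau g_N(V)=2N$, and therefore $H_\tau\le CK$. An
interval $I$ with $|I|\ge\tau$ is covered by at most $2|I|/\tau$ intervals of
length $\tau$. Since $H\ge0$ and $T\le K+H$, this proves \eqref{eq:averages}.
\end{proof}

\end{document}
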